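# Convex Body Chasing in Nonpositive Curvature: Dimension Two Is the Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online convex body chasing in Hadamard spaces, that is, complete metric spaces of nonpositive curvature. Friedman and Linial gave a competitive algorithm for the Euclidean plane and suggested that their result might extend to other metric spaces. Such an extension is known for all finite-dimensional normed spaces.

We determine the dimensions in which nonpositive curvature is enough. One deterministic algorithm is $O(1)$-competitive in every Hadamard space of dimension at most two, with no assumption of smoothness, local compactness or bounded curvature. In contrast, there is a three-dimensional Hadamard space in which every algorithm has ratio $\Omega(\sqrt{\log T})$ on $T$ requests, even if it is randomized and the requests are nested. We also show that requests which are trees can be chased with ratio $4\sqrt2$ in every Hadamard space.

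## 1 Introduction

In *convex body chasing*, a point must be moved through convex sets that become known one by one. The problem makes sense in any metric space $(X,d)$ with unique geodesics, where a set is convex if it contains the geodesic between any two of its points. The input is a starting point $P_0=o$ and nonempty closed convex sets $K_1,\dots,K_T$. After seeing $K_t$, the algorithm chooses $P_t\in K_t$ and pays $d(P_{t-1},P_t)$. It is *$c$-competitive* if its total cost never exceeds $c$ times the offline optimum $\mathrm{OPT}$. In *convex function chasing*, request $t$ is a lower semicontinuous convex function $\tau_t:X\to[0,\infty]$, finite somewhere, and the algorithm also pays $\tau_t(P_t)$. Sets are the case of $\{0,\infty\}$-valued functions.

Friedman and Linial [12] introduced the problem and solved it in the plane. They conjectured that competitive strategies exist in every Euclidean space, "and perhaps even in all metric spaces". The Euclidean conjecture was proved by Bubeck et al. [8]. Argue et al. [3] then obtained ratio $O(n)$ in $\mathbb R^n$, and Sellke [18] obtained ratio $n$ in every $n$-dimensional normed space. Christianson [11] recently proved a matching $\Omega(n)$ lower bound for every norm. These algorithms all depend on the linear structure of the space.

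Since the ratio grows with the dimension, the second half of the conjecture can only hold under a dimension bound. The natural setting for it is the class of *Hadamard spaces* (complete CAT(0) spaces), the standard nonlinear setting for convex optimization [4, 7]. In these spaces the distance is convex and projections onto convex sets are nonexpansive, so the offline problem is still convex. We ask whether finite dimension then guarantees a competitive algorithm. Dimension means Kleiner's geometric dimension, which equals the supremum of the topological dimensions of compact subsets [13].

### 1.1 Our results

We show that the guarantee holds up to dimension two and no further.

Our starting point is Algorithm Drift of Bienkowski et al. [6] for chasing lines. When a request forces a move of length $h$, it adds a drift of comparable length. A potential proportional to the distance from the adversary pays for both moves, and the analysis takes place in a plane. In Section 2 we carry this idea over to requests that are trees, obtaining ratio $4\sqrt2$ in every Hadamard space.

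In Section 3 we give an $O(1)$-competitive algorithm for convex sets and functions in all Hadamard spaces of dimension at most two. These include simply connected complete surfaces of nonpositive curvature, CAT(0) square complexes, and two-dimensional Euclidean buildings. The drift now comes from a pull towards $o$, and the potential is the distance to a later position of the algorithm.

In Section 4 we construct a three-dimensional polyhedral Hadamard space in which drifting is necessary but impossible. No algorithm is competitive there, even on nested requests.

### 1.2 Other related work

Lines and affine subspaces of Euclidean space are treated in [1, 2, 6, 12], and nested requests in [5, 20]. Bubeck, Rabani and Sellke [9] showed that two servers cannot chase convex sets in the plane. Papazov [17] showed that bounded doubling dimension does not make the balls of a general metric space chaseable. Neither result concerns a single server in a space with a convex metric.

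The algorithm of Section 3 is a variant of the generalized work function algorithm [10, 19], and convexity of the work function is also central in [3, 18]. Using the distance to later points as a potential comes from the theory of self-contracted curves [15, 16]. The lower bound trades a first-order gain against a second-order loss on many scales, as in the distortion bound for diamond graphs [14].

## 2 A $4\sqrt2$-Competitive Algorithm for Trees

We use the following facts about a Hadamard space [7, II.2]. The distance is jointly convex. For a closed convex set $K$, the function $d(\cdot,K)$ is convex and the nearest-point projection $A\mapsto\bar A$ onto $K$ is 1-Lipschitz. Moreover $d(A,\bar A)^2+d(\bar A,A')^2\le d(A,A')^2$ for all $A'\in K$.

A *tree* is a closed convex set isometric to an $\mathbb R$-tree, for example a geodesic segment or line. Drift moves towards the intersection of two consecutive lines. Two trees need not intersect, but the distance to the new tree is convex on the old one, so it has at most one direction of descent. Either the adversary lies in that direction, or it pays about as much as we do.

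> **Algorithm TreeDrift.** Let $P$ be the current position and $L$ the last request (initially $\{o\}$). Let $L'$ be the new request, $h=d(P,L')$, and $L^*=\{Q\in L: d(Q,L')\le 2h/3\}$. If $L^*$ is empty, let $P^\circ=P$. Otherwise let $P^\circ$ be the point at distance $h/3$ from $P$ on the shortest path to $L^*$. Move to the projection $P'$ of $P^\circ$ onto $L'$.

**Theorem 1.** *TreeDrift is $4\sqrt2$-competitive for chasing trees in any Hadamard space.*

*Proof.* The set $L^*$ is closed and convex, and its points are at distance at least $h/3$ from $P$, so $P^\circ$ is well defined. By convexity $d(P^\circ,L')\le h$, so the move costs at most $4h/3$.

Let the adversary move from $A\in L$ to $A'\in L'$. Let $\bar A$ be the projection of $A$ onto $L'$, and put $g=d(A,\bar A)$ and $z=d(\bar A,A')$. Then $d(P',A')\le d(P^\circ,A)+z$. We use the potential $4\,d(P,A)$.

**Case 1: $g\le 2h/3$.** Then $A\in L^*$. As $L$ is a tree, the geodesic from $P$ to $A$ passes through $P^\circ$. The amortized cost is at most $4h/3-4h/3+4z$.

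**Case 2: $g>2h/3$.** The amortized cost is at most $4h/3+4h/3+4z\le 4g+4z$.

In both cases it is at most $4\sqrt2\sqrt{g^2+z^2}\le4\sqrt2\,d(A,A')$. The potential starts at zero and is nonnegative, so the theorem follows. ∎

## 3 An Algorithm for Dimension Two

Let $f=d(o,\cdot)$. The work functions are $W_0=f$ and
$$W_t(x)=\inf_y\{W_{t-1}(y)+\tau_t(y)+d(y,x)\}.$$
They are convex, 1-Lipschitz and nondecreasing in $t$, and $\min W_T=\mathrm{OPT}$.

Our algorithm lazily minimizes $f+2W_t$. The term $f$ makes it drift towards $o$, and it also helps the analysis. Where a sum of two convex functions is nearly flat, both summands are nearly affine. So in all directions that matter, $f$ behaves like a Euclidean height coordinate. In dimension two this leaves only one other coordinate to control.

Let $\varepsilon>0$ be a sufficiently small absolute constant, and let $k=\lceil4/\varepsilon\rceil$.

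> **Algorithm AnchoredDrift.** Start at $x_0=o$, with $w_0=2f$ and $G_0=3f/\varepsilon$. On request $t$, for $j=1,\dots,k$ and $r=(t-1)k+j$, let
> $$w_r=2\left(1-\tfrac jk\right)W_{t-1}+2\tfrac jk W_t,\qquad G_r=(f+w_r)/\varepsilon,$$
> and let $x_r$ minimize $G_r(x)+d(x,x_{r-1})$. Move to $P_t=x_{tk}$.

The minimizer exists because the objective is convex, continuous and coercive [4].

**Theorem 2.** *There is an absolute constant $C$ such that AnchoredDrift is $C$-competitive for chasing convex sets and functions in every Hadamard space of dimension at most two.*

All constants in $O(\cdot)$ below are absolute and independent of $\varepsilon$. We need three standard facts [7, II.3], [13].

* The completed space of directions $\Sigma_x$ is CAT(1), and the tangent cone $T_x$ over it is CAT(0). Write $\langle v,v'\rangle=|v||v'|\cos\angle(v,v')$. Two vectors at an angle less than $\pi$ span a flat sector. The midpoint $\mu$ of any $v,v'$ satisfies $4|\mu|^2=|v|^2+|v'|^2+2\langle v,v'\rangle$.
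* A convex Lipschitz function $F$ has a directional derivative $\partial F$ on $T_x$, which is convex and positively homogeneous. If $\xi=\log_x y$ is the vector of length $d(x,y)$ pointing to $y$, then $\partial F(\xi)\le F(y)-F(x)$. The derivative of $d(y,\cdot)$ is $-\langle a,\cdot\rangle$, where $a$ is the direction to $y$. This first variation formula also holds in CAT(1) spaces at distances below $\pi$.
* If $X$ has dimension at most two, then any two geodesics of $\Sigma_x$ that start at a common point form an angle of $0$ or $\pi$.

**Basic inequalities.** *Step $r$* is the move from $x_{r-1}$ to $x_r$. Let $h_r$ be its length, let $p_r$ be the direction from $x_r$ back to $x_{r-1}$ if $h_r>0$, and let $z_r=G_r(x_r)$. For $s\le t$ put
$$\mathrm{Len}(s,t)=\sum_{s<r\le t}h_r,\qquad \mathrm{Var}(s,t)=\sum_{s<r\le t}|f(x_r)-f(x_{r-1})|.$$
The choice of $x_r$ and the triangle inequality give $G_r(y)\ge z_r-d(x_r,y)$ for all $y$. Since the functions $G_r$ are nondecreasing in $r$,
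$$z_t-z_r\ge -d(x_r,x_t)\qquad(t\ge r).\tag{1}$$

Take a point $y$ with $G_r(y)\le z_r+\rho$. For $y=x_t$ with $t\ge r$ we may use $\rho=z_t-z_r$. For $y=x_{r-1}$ we may use $\rho=2h_r$, because $G_r-G_{r-1}$ is 1-Lipschitz and $G_{r-1}(x_r)\ge z_{r-1}-h_r$. Let $\xi=\log_{x_r}y$ and $\Delta f=f(y)-f(x_r)$. First-order optimality of $x_r$ gives, when $h_r>0$,
$$\langle p_r,\xi\rangle\le\partial G_r(\xi)\le\rho.\tag{2}$$
We also have
$$\partial f+\partial w_r\ge-\varepsilon|\cdot|,\qquad \partial f(\xi)\le\Delta f,\qquad\partial w_r(\xi)\le-\Delta f+\varepsilon\rho,\tag{3}$$
and hence
$$|\partial f(\xi)-\Delta f|\le\varepsilon(\rho+|\xi|).\tag{4}$$

The next lemma is the only place where the dimension is used.

**Lemma 3.** *Let $u,u'$ be unit vectors at $x_r$ with $\partial G_r(u),\partial G_r(u')\le2$ and $|\langle u,u'\rangle|\le\frac12$. Then*
$$\partial f(u)^2+\partial f(u')^2=1+O(\varepsilon+|\langle u,u'\rangle|).$$

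*Proof.* On the flat sector spanned by $u$ and $u'$, let $\ell$ and $\ell'$ be the linear functions that agree at $u,u'$ with $\partial f$ and $\partial w_r$, respectively. Convexity gives $\partial f\le\ell$ and $\partial w_r\le\ell'$. By (3),
$$0\le\ell-\partial f\le\ell+\ell'+\varepsilon|\cdot|=O(\varepsilon)|\cdot|.$$
Choose a unit vector $v$ in the middle third of the sector at which $\partial f$ is differentiable. The convex function $\partial f$ is within $O(\varepsilon)$ of $\ell$ on a disc of fixed radius around $v$. Its gradient at $v$ is therefore within $O(\varepsilon)$ of $\nabla\ell$.

We claim that this gradient has norm 1. On unit vectors $\partial f=-\cos\theta$, where $\theta$ is the angle to the direction of $o$ (put $\theta=\pi$ if $x_r=o$). If $\theta(v)\in\{0,\pi\}$, the radial derivative is $\pm1$, and the claim follows because $\partial f$ is 1-Lipschitz. Otherwise, first variation in $\Sigma_{x_r}$ and the dimension bound show that $\theta$ has derivative $\pm1$ along the arc from $u$ to $u'$. The squared norm is then $\cos^2\theta+\sin^2\theta=1$.

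Thus $|\nabla\ell|=1+O(\varepsilon)$, while $\ell(u)^2+\ell(u')^2=|\nabla\ell|^2(1+O(|\langle u,u'\rangle|))$. ∎

**Horizontal movement.** As in Theorem 1, a horizontal step either approaches the target or is paid for by the adversary. Here the payment appears as an increase of $z$.

**Lemma 4.** *There is an absolute constant $C_1\ge1$ such that, for all $s\le t$,*
$$\mathrm{Len}(s,t)\le C_1\big(\mathrm{diam}\{x_s,\dots,x_t\}+|z_t-z_s|+\mathrm{Var}(s,t)\big).$$

*Proof.* By Lemma 3 there is an absolute $\kappa\in(0,\frac12]$ with the following property for small $\varepsilon$. If unit vectors $u,u'$ both satisfy $\partial G_r\le2$ and $|\partial f|\le\frac12$, then $|\langle u,u'\rangle|>\kappa$.

Let $Z_r=z_r+8\,\mathrm{Var}(s,r)$. Cut $[s,t]$ into intervals from right to left. Given a right end $t'$, the left end $s'$ is the largest index in $[s,t')$ with $Z_{t'}-Z_{s'}\ge\kappa\, d(x_{s'},x_{t'})$, or $s$ if there is none.

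Let $s'<r<t'$ with $h_r>0$. Put $D=d(x_r,x_{t'})$, which is positive by (1), and let $a$ be the direction from $x_r$ to $x_{t'}$. By the choice of $s'$ and (1), we have $z_{t'}-z_r<\kappa D$ and $|f(x_{t'})-f(x_r)|\le D/4$. Hence $\langle p_r,a\rangle\le\partial G_r(a)<\kappa$ by (2), and $|\partial f(a)|\le\frac12$ by (4).

Suppose step $r$ changes $f$ by at most $h_r/4$. Then $|\partial f(p_r)|\le\frac12$ by (4), so $\langle p_r,a\rangle<-\kappa$. The step therefore reduces the distance to $x_{t'}$ by at least $\kappa h_r$. The same is trivially true of step $t'$. The remaining steps have total length at most $4\,\mathrm{Var}(s',t')$. Consequently
$$\kappa\,\mathrm{Len}(s',t')\le d(x_{s'},x_{t'})+8\,\mathrm{Var}(s',t').$$

Sum over the intervals. In the leftmost one, the distance is at most the diameter, and by (1) so is any decrease of $Z$. In all others, the distance is at most $(Z_{t'}-Z_{s'})/\kappa$, and these terms telescope. ∎

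**Movement around a target.** Fix an index $t$. Let $y=x_t$ and $g_r=d(x_r,y)$, and let $a_r$ be the direction from $x_r$ to $y$. Call step $r$ *tangential* if $h_r>0$ and $|g_r-g_{r-1}|\le\varepsilon h_r$. These are the steps for which the potential $g$ does not pay.

If step $r<t$ is tangential and $z_t-z_r<\varepsilon g_r$, then
$$|\langle p_r,a_r\rangle|\le\varepsilon,\qquad|z_t-z_r|\le\varepsilon g_r,\qquad h_r\le5\varepsilon g_r.\tag{5}$$
The first two bounds follow from (2) and $g_{r-1}\ge g_r-h_r\langle p_r,a_r\rangle$. The third follows from the CAT(0) law of cosines, which gives $(g_r+\varepsilon h_r)^2\ge g_{r-1}^2\ge g_r^2+h_r^2-2\varepsilon h_rg_r$.

**Lemma 5.** *There is an absolute constant $C_0\ge1$ such that the following holds for all small $\varepsilon$. Let $s'\le t'<t$. Suppose that $z_t-z_r<\varepsilon g_r$ for $s'<r\le t'$, and that $\sum_{s'<r\le t'}|g_r-g_{r-1}|\le\varepsilon^2g_{s'}$. Then $\mathrm{Len}(s',t')\le C_0\,g_{s'}$.*

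*Proof.* If $g_{s'}=0$, the hypotheses force $s'=t'$. Otherwise scale so that $g_{s'}=1$. We choose constants in the following order: $\alpha_0=1/(4C_1)$, a small $\delta>0$ depending on $\alpha_0$, $N=4/\delta+9$, $C_0=2C_1(N+5)+2$, and finally $\varepsilon$.

Suppose the length exceeds $C_0$. The nontangential steps have total length at most $\varepsilon$, and by (5) each tangential step has length at most $6\varepsilon$. So we can pass to a subinterval $I$ of length between $C_0-1$ and $C_0+1$ whose first and last indices are tangential steps. Its diameter is at most 3. Throughout $I$ we have $z_r=z_t+O(\varepsilon)$. The lower bound is a hypothesis, and the upper bound follows from (1) and (5) at the next tangential step.

*Two inequalities.* Let $H=\sigma f$ for a sign $\sigma$. Call a step *rising* if it does not decrease $H$, and *falling* otherwise. Let $\beta\in[0,1]$, $\alpha=\sqrt{1-\beta^2}$ and $\varepsilon\le\zeta\le1$. Consider a tangential step $r\in I$ with $|H(y)-H(x_r)-\beta|\le\zeta$, and write $p=p_r$ and $a=a_r$.

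By (4), $\sigma\partial f(a)=\beta+O(\zeta)$. Lemma 3 and (4) then give
$$|H(x_r)-H(x_{r-1})|=(\alpha+O(\sqrt\zeta))\,h_r.\tag{6}$$
For a later index $r'\in I$, let $\xi=\log_{x_r}x_{r'}$, $D=|\xi|$ and $\rho=z_{r'}-z_r$. Let $\Delta H$ and $\Delta g$ be the changes from $r$ to $r'$. We claim that
$$\alpha\rho\ \ge\ -\Delta H-|\Delta g|-O(\zeta^{1/4})D-\varepsilon(\rho+D)\quad\text{if step $r$ is rising,}\tag{7}$$
$$\rho\ \ge\ -\left(1-\tfrac{\alpha^2}2\right)D+\alpha\,\Delta H-O(\sqrt\zeta)D-\varepsilon(\rho+D)\quad\text{if it is falling.}\tag{8}$$

Both are trivial if $D=0$, so assume $D>0$. Let $(\varphi,\bar\varphi)$ be $(\partial f,\partial w_r)$ if $\sigma=1$, and $(\partial w_r,\partial f)$ if $\sigma=-1$. Both functions are convex. By (3),
$$\varphi\ge\sigma\partial f-\varepsilon|\cdot|,\qquad \bar\varphi\ge-(1+\varepsilon)|\cdot|,$$
$$\varphi(\xi)\le\Delta H+\varepsilon(\rho+D),\qquad\bar\varphi(\xi)\le-\Delta H+\varepsilon(\rho+D).$$
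By (3) and (6), $\varphi(p)\le-\alpha+O(\sqrt\zeta)$ for a rising step, and $\bar\varphi(p)\le-\alpha+O(\sqrt\zeta)$ for a falling step.

To prove (7), consider the convex function $q=\varphi-\beta\langle a,\cdot\rangle$. Let $u$ be a unit vector and $\nu=\sigma\partial f(u)$. The triangle inequality for the angles between $a$, $u$ and the direction of $o$ gives $\langle a,u\rangle\le\beta\nu+\alpha\sqrt{1-\nu^2}+O(\sqrt\zeta)$. Hence
$$q(u)\ge\alpha\big(\alpha\nu-\beta\sqrt{1-\nu^2}\big)-O(\sqrt\zeta)\ge-A$$
for some $A=\alpha+O(\sqrt\zeta)$ with $A\ge\alpha$. Also $q(p)\le-A+O(\sqrt\zeta)$ by (5). Apply convexity at the midpoint of $p$ and $\eta\xi/D$, where $\eta=\zeta^{1/4}$:
$$q(p)+\frac\eta D\,q(\xi)\ \ge\ -A\sqrt{1+\frac{2\eta}D\langle p,\xi\rangle+\eta^2}\ \ge\ -A\left(1+\frac\eta D\langle p,\xi\rangle+\frac{\eta^2}2\right).$$
It follows that $\alpha\langle p,\xi\rangle\ge-q(\xi)-O(\zeta^{1/4})D$. Since $-\langle a,\xi\rangle\le\Delta g$, inequality (7) follows from (2).

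To prove (8), let $\mu$ be the midpoint of $p$ and $\xi/D$, so that $|\mu|\le1$. Convexity of $\bar\varphi$ gives
$$2|\mu|\ge\alpha+\Delta H/D-O(\sqrt\zeta)-\varepsilon(\rho+D)/D.$$
Now use (2) and $\langle p,\xi\rangle/D=2|\mu|^2-1\ge2\alpha|\mu|-\alpha^2/2-1$.

*Few pieces.* Cut $I$ from left to right into *pieces*. A piece ends as soon as $f$ differs by at least $2\delta$ from its value at the start of the piece. We show that there are at most $N$ pieces.

Divide the range of $f-f(y)$ into bands at the multiples of $\delta$. At most $2/\delta+4$ bands are relevant, and every piece except the last crosses a whole band. For a given band, choose $\sigma$ so that $H\le H(y)$ on it.

A crossing on which $H$ increases contains a rising tangential step $r$ that ends in the upper half of the band. If a later point $x_{r'}$ lay at or below the bottom of the band, then (7) with $\zeta=\varepsilon$ would give $O(\varepsilon)\ge\delta/2-O(\varepsilon^{1/4})$, which is false. So an upward crossing is never followed by a downward one. Each band is therefore crossed at most twice, which proves the bound.

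*One piece.* Choose $\sigma$ so that $H(y)\ge H(x)$ at the first point $x$ of the piece, and let $\beta=\min\{1,H(y)-H(x)\}$. Then (6)–(8) apply to all its tangential steps with $\zeta=4\delta$.

If $\alpha<\alpha_0$, then by (6) each of these steps changes $f$ by at most $2\alpha_0$ times its length.

If $\alpha\ge\alpha_0$, we show that the piece has length at most 1. Ignoring nontangential steps, group the tangential ones into maximal runs of rising or of falling steps. By (6), the first run has length $O(\delta/\alpha_0)$. Let $\ell_\uparrow$ and $\ell_\downarrow$ be the total lengths of the other rising and falling runs, and let $\ell=\ell_\uparrow+\ell_\downarrow$.

For each of these runs, apply (7) or (8) with $r$ the last step of the preceding run and $r'$ the last step of this run. The distance $D$ is at most the length of the path between them. Up to the error terms, a falling run increases $z$ by at least its length, by (6) and (7). A rising run decreases $z$ by at most $1-\alpha^2/2$ times its length, by (8). The increments $\rho$ add up to $O(\varepsilon)$. The terms $|\Delta g|$ and $\varepsilon(\rho+D)$, together with the nontangential lengths, add up to $O(C_0\varepsilon)$. Thus
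$$\ell_\downarrow-\left(1-\tfrac{\alpha^2}2\right)\ell_\uparrow\le O\big(\delta^{1/4}\ell+C_0\varepsilon\big)/\alpha_0 .$$
Since $H$ varies by at most $6\delta$ on the piece, (6) also gives
$$\alpha\,|\ell_\uparrow-\ell_\downarrow|\le6\delta+O(\sqrt\delta\,\ell)+\varepsilon.$$
Together these imply $\alpha_0^3\,\ell=O(\delta^{1/4}\ell+\delta+C_0\varepsilon)$. For small $\delta$, and then small $\varepsilon$, the whole piece has length at most 1.

*Conclusion.* We have shown that $\mathrm{Var}(I)\le2\alpha_0\,\mathrm{Len}(I)+N+1$. Lemma 4 gives $\mathrm{Len}(I)\le C_1(N+5)+\mathrm{Len}(I)/2$. Hence $\mathrm{Len}(I)\le C_0-2$, a contradiction. ∎

*Proof of Theorem 2.* Let $\gamma=\varepsilon^2/(4C_0+4)$. Cut $[0,kT]$ from right to left into *blocks*. Given a right end $t$, the left end $s$ is the largest index below $t$ with $z_t-z_s\ge\gamma\,d(x_s,x_t)$, or $0$ if there is none.

Fix a block and take $y=x_t$. For $s<r<t$ we have $z_t-z_r<\gamma g_r$. Hence $g_r>0$ by (1), and $g_r-g_{r-1}\le\gamma h_r$ by (2). Since $g_t=0$,
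$$\sum_{s<r\le t}|g_r-g_{r-1}|\le g_s+2\gamma\,\mathrm{Len}(s,t).\tag{9}$$

If $g_s=0$, the block is a single step of length zero. Otherwise start at $s'=s$, take the longest interval $[s',t']$ to which Lemma 5 applies, append step $t'+1$, and repeat from there. On one such extended interval, the total variation $E$ of $g$ exceeds $\varepsilon^2g_{s'}$. The appended step has length at most $E/\varepsilon$ if it is nontangential, and at most $5\varepsilon(g_{s'}+E)$ otherwise. So the extended interval has length at most $(C_0+1)E/\varepsilon^2=E/(4\gamma)$. Summing and using (9), we get
$$\mathrm{Len}(s,t)\le g_s/(2\gamma).$$

In every block except possibly the leftmost, $g_s\le(z_t-z_s)/\gamma$. In the leftmost, $g_s=f(x_t)$. Since $z\ge0$, the total movement is at most
$$\frac{z_{kT}}{2\gamma^2}+\frac{\max_rf(x_r)}{2\gamma}.$$
Let $y^*$ minimize $W_T$. As $W_t\ge f$ for all $t$, we have $f(y^*)\le\mathrm{OPT}$ and $f(x_r)\le\varepsilon z_r/3$. Also
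$$z_r\le G_r(y^*)+d(x_r,y^*)\le(3/\varepsilon+1)\,\mathrm{OPT}+f(x_r).$$
Hence $z_r=O(\mathrm{OPT}/\varepsilon)$ and $f(x_r)=O(\mathrm{OPT})$. The movement is therefore at most a constant times $\mathrm{OPT}$.

It remains to bound the service cost. For all $y$ we have $W_t(y)\ge W_t(P_t)-\frac{1+\varepsilon}2\,d(y,P_t)$, and also $W_t\le W_{t-1}+\tau_t$. So every minimizing sequence in the definition of $W_t(P_t)$ converges to $P_t$. Lower semicontinuity gives $\tau_t(P_t)\le W_t(P_t)-W_{t-1}(P_t)$. In particular, $P_t\in K_t$ for set requests. Since the work functions are 1-Lipschitz, the total service cost is at most $W_T(P_T)$ plus the movement, and $W_T(P_T)\le\varepsilon z_{kT}/2=O(\mathrm{OPT})$. ∎

## 4 Lower Bound for Dimension Three

An algorithm facing lines at small angles must drift towards their intersection [6]. We build thin wedges into the space, and let the space branch so often that an online algorithm cannot tell where their thin ends are. It must cross every wedge at the thick end, while the optimum avoids them all. A wedge of angle $\theta$ lengthens the online path by order $\theta$ but uses up room only of order $\theta^2$, so wedges can be nested on about $\theta^{-2}$ scales.

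**Theorem 6.** *There is a locally finite, three-dimensional polyhedral Hadamard space in which every randomized algorithm has ratio $\Omega(\sqrt{\log T})$ on $T$ nested compact convex requests. This holds against an oblivious adversary, and even if an additive constant is allowed.*

We use Reshetnyak's theorem [7, II.11.1]: gluing two Hadamard spaces along isometric closed convex subsets gives a Hadamard space in which both are convex. We also use that the image of a 1-Lipschitz retraction is convex, which follows from uniqueness of geodesics.

**The wedge.** Fix $m\ge2$, and let $k=1-1/m$ and $\lambda=k/(1+k)<\frac12$. In the plane take the unit vectors $\nu=(a,b)$ and $\omega=(a,-b)$, where $a=\sqrt{k/2}$ and $b=\sqrt{1-k/2}$. Then $a<b$ and $\langle\nu,\omega\rangle<0$. Put $U=\langle\nu,\cdot\rangle$ and $V=\langle\omega,\cdot\rangle$.

Let $\Delta$ be the triangle with vertices $s=0$, $q=\omega$ and $e=\omega+\nu$. We call $[s,q]$ its *first leg* and $[q,e]$ its *second leg*. Define
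$$S=\lambda\omega,\qquad B=\lambda e,\qquad C'=(1-\lambda)e,\qquad R=e-\lambda\nu.$$
The triangles $sSB$ and $C'Re$ are copies of $\Delta$ scaled by $\lambda$. Direct calculation gives $U(B)=U(R)=\lambda k$ and $V(S)=V(C')=\lambda$.

Let $O$ be a Euclidean tetrahedron $SBCR$ whose edges $SB$, $BC$, $CR$ are mutually orthogonal, with lengths
$$\lambda,\qquad D=\frac{\sqrt{2k(1-k)}}{1+k},\qquad\lambda .$$
Its edge $SR$ has length $\sqrt{2\lambda^2+D^2}=(1-\lambda)|e|$, as in the plane. So its faces $SBR$ and $SCR$ are congruent to the planar right triangles $SBR$ and $SC'R$.

Let $M$ be $O$ glued to the planar triangle $SqR$ along $SR$. Extend $U$ and $V$ from this triangle to $O$ as affine functions whose gradients are the unit vectors along $SB$ and $CR$, respectively. These extensions agree with the planar functions on $SR$. On $O$, the function $U$ equals $\lambda k$ along $CR$, and $V$ equals $\lambda$ along $SB$.

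**The recursion.** We define Hadamard spaces $Y_j$, each with a 1-Lipschitz map to the plane and two legs that are mapped isometrically onto the legs of $\Delta$. Let $Y_0=\Delta$.

To form $Y_j$, take two copies $Y^-$ and $Y^+$ of $Y_{j-1}$, scaled by $\lambda$ and lying over $sSB$ and $C'Re$. Glue the second leg of $Y^-$ to the edge $SB$ of $M$, and glue the first leg of $Y^+$ to the edge $CR$.

The map to the plane extends over $O$ by rotating each point about $SR$ into the plane, which is 1-Lipschitz and sends $C$ to $C'$. The new first leg is that of $Y^-$ followed by $[S,q]$. The new second leg is $[q,R]$ followed by that of $Y^+$. Both are geodesics, because the map sends them onto straight segments of the same length.

The space $Y_j$ contains $2^j$ scaled copies of $Y_0$. Let $x_1,\dots,x_{2^j}$ be the midpoints of their sides $se$, in order. Let $t_i$ be the common value of $U$ and $V$ at the planar image of $x_i$. If $x_i\in Y^-$ then $0<t_i<\lambda k$, and if $x_i\in Y^+$ then $t_i>\lambda$.

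We define *future* sets $F_i$ and *past* sets $Q_i$. In $Y_0$, let $F_1=\{U\ge t_1\}$ and $Q_1=\{V\le t_1\}$. In $Y_j$, with superscripts denoting the corresponding objects in $Y^\pm$, let

* $F_i=F_i^-\cup(M\cap\{U\ge t_i\})\cup Y^+$ and $Q_i=Q_i^-$, if $x_i\in Y^-$;
* $F_i=F_i^+$ and $Q_i=Y^-\cup(M\cap\{V\le t_i\})\cup Q_i^+$, if $x_i\in Y^+$.

The sets $F_i$ decrease and contain $e$, and the sets $Q_i$ increase and contain $s$. Both $F_i$ and $Q_i$ contain $x_i$. The construction has a mirror symmetry that exchanges $s$ with $e$, the two legs, and the future sets with the past sets.

**Lemma 7.** *For each $i$ there is a 1-Lipschitz retraction $\pi_i:Y_j\to F_i$ such that*

1. *$\pi_i(Q_i)=\{x_i\}$;*
2. *$\pi_i(Q_l)\subseteq Q_l$ for all $l\ge i$;*
3. *$\pi_i$ sends each point of the second leg to the nearest point of that leg with $U\ge t_i$.*

*In particular, $F_i$ and $Q_i$ are convex and $F_i\cap Q_i=\{x_i\}$.*

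*Proof.* The last sentence follows from the rest by symmetry. By symmetry, property 3 also shows that $Q_l$ meets the first leg exactly in its points with $V\le t_l$. We use induction on $j$.

In $Y_0$, let $\pi_1$ be the nearest-point projection. Seen from $x_1$, the set $F_1$ lies in the cone spanned by $(1,0)$ and $(b,-a)$. The set $Q_1$ lies in the cone spanned by $(-1,0)$ and $(-b,-a)$. All four inner products between the two pairs are negative, since $a<b$. This gives properties 1 and 2. Property 3 holds because the second leg is parallel to $\nu$.

**Case 1: $x_i\in Y^-$.** Let $\pi_i$ be $\pi_i^-$ on $Y^-$ and the identity on $Y^+$. On $M$, move each point with $U<t_i$ parallel to $SB$ until $U=t_i$.

In Cartesian coordinates along $SB$, $BC$, $CR$, we have $O=\{0\le y_3/\lambda\le y_2/D\le y_1/\lambda\le1\}$. The move only increases $y_1$, and not beyond $\lambda$, so points of $O$ stay in $O$. Points of the triangle $SqR$ move within the trapezoid $SqRB$ formed by this triangle and the face $SBR$. On each of these two pieces the map is the projection onto a half-space, so it is 1-Lipschitz. The two definitions agree on $SR$.

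The map agrees with $\pi_i^-$ on $SB$ by property 3, and it fixes $CR$. So $\pi_i$ is a 1-Lipschitz retraction onto $F_i$, and property 3 is clear. Property 1 is inherited, and so is property 2 when $x_l\in Y^-$. When $x_l\in Y^+$, property 2 holds because the move never increases $V$. Indeed, $V$ is constant along the move in $O$, and it decreases in the triangle because $\langle\nu,\omega\rangle<0$.

**Case 2: $x_i\in Y^+$.** Define $\chi:Y_j\to Y^+$ as follows. It is the identity on $Y^+$, and it sends $Y^-$ to $C$. It sends $y\in M$ to the point of $CR$ whose value of $V$ is closest to $V(y)$. These definitions agree on $SB$ and on $CR$, so $\chi$ is 1-Lipschitz. It maps $Q_l$ into $Q_l^+$ for all $l\ge i$. It maps $[q,R]$ to $R$, since $V\ge V(R)$ there. Hence $\pi_i=\pi_i^+\circ\chi$ has all three properties. ∎

From now on let $Y=Y_m$ and $n=2^m$. Its legs have length 1, so $d(s,e)\le2$.

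Consecutive points $x_i,x_{i+1}$ correspond to the copies of the edge $BC$. Each of the two points is within $\lambda^m|e|/2$ of its end of that edge. We have $1-2\lambda=1/(2m-1)$, so $(2\lambda)^m\le\exp(-1/2)$. Also $D/(1-2\lambda)=\sqrt{2(m-1)}$. Therefore
$$\sum_{i<n}d(x_i,x_{i+1})\ \ge\ D\sum_{j<m}(2\lambda)^j-(2\lambda)^m|e|\ \ge\ \frac{\sqrt m}3-1.\tag{10}$$

*Proof of Theorem 6.* Let $X^{(n+1)}=Y$. For $i=n,\dots,1$, let $X^{(i)}$ consist of two copies of $X^{(i+1)}$, its *halves*, glued along $Q_i$. Since the past sets increase, $Q_i$ is a convex set common to all copies of $Y$ in $X^{(i+1)}$. So $X_m:=X^{(1)}$ is a Hadamard space and a finite three-dimensional polyhedral complex. Its copies of $Y$ are indexed by $\{0,1\}^n$, and they all share the point $s$.

The adversary draws $\sigma\in\{0,1\}^n$ uniformly at random. For $i\le n$, the bits $\sigma_1,\dots,\sigma_{i-1}$ select a copy of $X^{(i)}$, and the request $K_i$ is the union of all copies of $F_i$ in it. The last request $K_{n+1}$ is $F_n$ in the copy of $Y$ indexed by $\sigma$. These requests are nested and compact.

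They are also convex. By property 2, applying $\pi_i$ in every copy of $Y$ respects all the gluings in $X^{(i)}$. This gives a 1-Lipschitz retraction of $X^{(i)}$ onto $K_i$.

Starting from $s$, the optimum goes to the copy of $e$ indexed by $\sigma$ and pays at most 2. The algorithm chooses $P_i$ without knowing $\sigma_i$. Conditioned on the past, with probability at least $\frac12$ the points $P_i$ and $P_{i+1}$ lie in opposite halves of $X^{(i)}$, where a point of $Q_i$ counts as lying in both. The geodesic between them then meets $Q_i$. It also lies in $K_i$, so by Lemma 7 it passes through $x_i$.

With probability at least $\frac14$ this happens for both $i$ and $i+1$. The algorithm then pays at least $d(x_i,x_{i+1})$ between the two visits, because the natural map $X_m\to Y$ is 1-Lipschitz. For different $i$ these parts of its path do not overlap. By (10), its expected cost is at least $\frac14(\sqrt m/3-1)$.

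Finally, take a ray starting at $o$. For each $m\ge2$, attach $X_m$, scaled by $m$, by gluing $s$ to the point at distance $m$ from $o$. The result is a locally finite three-dimensional Hadamard space. On the $2^m+1$ requests above, the optimum pays at most $3m$, and every algorithm pays at least $\frac m4(\sqrt m/3-1)$ in expectation. Repeating the last request covers the other values of $T$. ∎

## 5 Final Comments

Theorems 2 and 6 show that all Hadamard spaces of dimension at most $n$ admit competitive algorithms exactly when $n\le2$. The same threshold holds for nested requests, for convex functions, and for randomized algorithms. We have not computed the constant in Theorem 2, and the proof gives a very large one.

The space in Theorem 6 branches along two-dimensional sets, so our results do not decide the case of smooth three-dimensional Hadamard manifolds. They also leave a gap when the dimension bound is placed on the requests instead of the space. Trees can always be chased and three-dimensional sets cannot, but we do not know whether two-dimensional requests can be chased in every Hadamard space.
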